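\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{ethm}{Theorem}[section]
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\newtheorem{erem}[ethm]{Remark}
\newenvironment{eproof}{\noindent\emph{\textbf{Proof}}\\$\lhd$~}{~$\rhd$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}_\nu}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{The Wasserstein spectral gap: a Lichnerowicz theorem, and independence from the logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed weighted Riemannian manifold satisfying the curvature-dimension condition $CD(K,N)$ with $K>0$, we prove that the Fokker-Planck flow contracts the Wasserstein distance to equilibrium at the rate $KN/(N-1)$, with no multiplicative constant. This nonlinear form of the Lichnerowicz theorem is optimal, and among unweighted manifolds the sphere is the only extremal case. We also show that such a contraction is not a disguised logarithmic Sobolev inequality. On $\R^n$, neither the $WJ$ inequality, which governs the contraction, nor the logarithmic Sobolev inequality implies the other. This answers both questions on their relation asked by Bolley, Gentil and Guillin.
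\end{abstract}

\section*{Introduction}

This work is about the long time behaviour of the Fokker-Planck equation
\begin{equation}\label{FP}
\partial_t\mu_t=\n\cdot(\n\mu_t+\mu_t\n V),\qquad t>0,
\end{equation}
on $\R^n$ or on a closed Riemannian manifold $M$ of dimension $n$. Its equilibrium is the probability measure $d\nu=e^{-V}dx$.

Let us first recall what happens in $L^2(\nu)$. There the density $\mu_t/\nu$ tends to $1$ at the rate given by the spectral gap $\lambda_1$ of $L=\Delta-\n V\cdot\n$. If $\Ric+\n^2V\ge K>0$, then $\lambda_1\ge K$. The Lichnerowicz theorem says that in finite dimension the diffusion does better than the curvature alone: under the condition $CD(K,N)$,
\begin{equation}\label{lich}
\lambda_1\ge\lambda_*:=\frac{KN}{N-1}.
\end{equation}
Equality holds on the unit sphere $\mathbb S^n$, where $K=n-1$ and $\lambda_1=n$.

In the Wasserstein distance $W_2$ the corresponding estimate is
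\begin{equation}\label{decay}
W_2(\mu_t,\nu)\le e^{-\lambda t}\,W_2(\mu_0,\nu)\qquad\text{for all }t\ge0\text{ and all }\mu_0 .
\end{equation}
We call the best constant $\lambda_W$ in \eqref{decay} the \emph{Wasserstein spectral gap}. By the theorem of von Renesse and Sturm \cite{vRS}, the same estimate between two arbitrary solutions holds if and only if $\Ric+\n^2V\ge\lambda$. Hence $\lambda_W\ge K$, and comparing arbitrary solutions cannot give more. Bolley, Gentil and Guillin \cite{BGG} observed that the diffusion term can improve the rate when one of the solutions is $\nu$. They expressed this through a functional inequality, called $WJ$. Two problems then arise. How large is the contribution of the diffusion? And is \eqref{decay} a new property, or another form of the logarithmic Sobolev inequality?

The role of the dimension in Wasserstein contraction has been studied in \cite{BGG14,Ge,Ku,EKS,BGGK}. These works either compare solutions at different times, or add to the contraction estimate the square of a difference of entropies. That term is of fourth order near equilibrium, so it does not change the rate. The argument of \cite[Prop.~2.5]{BGG}, combined with the sharp Talagrand inequality, leads to the rate $(K+\lambda_*)/2$. Cordero-Erausquin \cite{CE} recovered \eqref{lich} from a transport inequality for another cost.

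Much more is known if a constant larger than $1$ is allowed in front of the exponential. Under a lower curvature bound the estimate then follows from a logarithmic Sobolev inequality, see \cite{Wa}. Contraction between arbitrary solutions has been obtained for non-convex potentials in \cite{Eb,Mo,Lu}. Such estimates do not bound the dissipation of the distance at a given time, and they give no lower bound on $\lambda_W$.

\medskip

Our main result, Theorem~\ref{main}, solves the first problem in positive curvature: \emph{under $CD(K,N)$, estimate \eqref{decay} holds with $\lambda=\lambda_*$.} In particular $\lambda_W=n$ on $\mathbb S^n$. This does not follow formally from the linear theory. Indeed the other classical sharp bound on $\lambda_1$, that of Payne and Weinberger, is false for $\lambda_W$ (Remark~\ref{PW}).

Lichnerowicz's proof integrates the Bochner formula, and this step has no direct analogue along a transport map. Instead we compare the Laplacians of the two Kantorovich potentials by a second variation formula, with one weight along the transport geodesic and another one across it. The weights depend on the point. They are chosen so that all second derivatives combine into a divergence. The remaining first order expression is then controlled by \eqref{lich}, applied to the \emph{exponential} of a Kantorovich potential.

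The second problem is stated explicitly in \cite[Sec.~3.4]{BGG}: does a logarithmic Sobolev inequality imply a $WJ$ inequality, and does the converse hold without a lower bound on $\n^2V$? Theorem~\ref{indep} answers both questions in the negative. It shows in addition that a logarithmic Sobolev inequality does not imply \eqref{decay}, even with a multiplicative constant.

Section~\ref{s1} fixes the setting. The Lichnerowicz theorem is proved in Section~\ref{s2}, and the $WJ$ inequality on $\R^n$ is studied in Section~\ref{s3}. An elementary inequality used in Section~\ref{s2} is checked in Section~\ref{s4}.

\section{Framework}\label{s1}

In Sections~\ref{s1} and~\ref{s2}, $M$ is a smooth, connected, compact Riemannian manifold without boundary, with distance $d$, and $V$ is smooth. For $N\in[n,\infty)$, the condition $CD(K,N)$ reads
$$
\Ric+\n^2V-\frac{\n V\otimes\n V}{N-n}\ge K .
$$
When $N=n$, the potential is required to be constant and the last term on the left is omitted. We take $K>0$. This is impossible on a circle, so $N\ge n\ge2$. Rescaling the metric, we may assume that
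\begin{equation}\label{norm}
K=m:=N-1\ge1,\qquad\text{so that }\lambda_*=N .
\end{equation}
Then the diameter of $M$ is at most $\pi$, see \cite{Qi}. Moreover \eqref{lich} holds \cite[Th.~4.8.4]{BGL}, that is, for Lipschitz functions $z$,
\begin{equation}\label{poinc}
\int z\,d\nu=0\quad\Longrightarrow\quad\int|\n z|^2d\nu\ge\lambda_1\int z^2d\nu\ge N\int z^2d\nu .
\end{equation}
For any probability measure $\mu_0$ and $t>0$, the solution to \eqref{FP} is $\mu_t=\rho_t\nu$, where $\rho_t$ is smooth, positive and solves $\partial_t\rho_t=L\rho_t$.

Let $\mu\ll\nu$ be a probability measure. By Kantorovich duality and McCann's theorem (\cite{Mc}, \cite[Chap.~5 and 10]{Vi}), there are a semiconvex function $u$ and a semiconcave function $f$, both Lipschitz, such that
\begin{equation}\label{dual}
u(x)=\sup_y\Big\{f(y)-\frac12d^2(x,y)\Big\},\qquad \frac12W_2^2(\mu,\nu)=\int f\,d\mu-\int u\,d\nu .
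\end{equation}
The map $T(x)=\exp_x\n u(x)$ sends $\nu$ onto $\mu$. For almost every $x$ the supremum is attained at $y=T(x)$, and $d(x,T(x))=|\n u(x)|$. In particular $W_2^2(\mu,\nu)=\int|\n u|^2d\nu$. The same constant can be added to $u$ and $f$.

Second derivatives of $u$ and $f$ are taken in the sense of Alexandrov, and exist almost everywhere. We write $\dv X=\n\cdot X-\n V\cdot X$.

\begin{elem}\label{ibp}
Let $u$ be semiconvex on $M$. Let $a(x,u,s)$ be a smooth function with $a\ge0$ and $a+2s\,\partial_sa\ge0$ for $s\ge0$, and set $X=a(x,u,|\n u|^2)\n u$. Then $\dv X$, computed almost everywhere by the chain rule, is integrable and $\int\dv X\,d\nu\le0$.
\end{elem}

\begin{eproof}
Mollifying in charts and using a partition of unity, we get smooth, uniformly Lipschitz functions $u_j$ with $\n^2u_j\ge-C$. They converge uniformly to $u$, and $\n u_j\to\n u$, $\n^2u_j\to\n^2u$ almost everywhere. The corresponding fields $X_j$ satisfy $\int\dv X_j\,d\nu=0$. Up to uniformly bounded terms, $\dv X_j$ is the trace of the product of $\n^2u_j$ with $a\,\mathrm{Id}+2\partial_sa\,\n u_j\otimes\n u_j$. This matrix is bounded and non-negative. Hence $\dv X_j$ is uniformly bounded from below, and Fatou's lemma concludes.
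\end{eproof}

\section{Convergence in Wasserstein distance}\label{s2}

\begin{ethm}\label{main}
Let $(M,\nu)$ be a closed weighted manifold satisfying $CD(K,N)$ with $K>0$ and $N<\infty$. Then every solution to \eqref{FP} satisfies
$$
W_2(\mu_t,\nu)\le e^{-\frac{KN}{N-1}t}\,W_2(\mu_0,\nu),\qquad t\ge0 .
$$
More precisely,
\begin{equation}\label{two}
\lambda_*+\frac{\lambda_*}{140\,N}\Big(1-\frac{\lambda_*}{\lambda_1}\Big)\le\lambda_W\le\lambda_1 .
\end{equation}
In particular $\lambda_W=\lambda_*$ if and only if $\lambda_1=\lambda_*$. When $N=n$, this happens exactly when $M$ is the round sphere of Ricci curvature $K$.
\end{ethm}

We use the normalization \eqref{norm}. The proof rests on a geometric lemma and an algebraic one, which both involve the polynomial
$$
R(q,s)=-(q-1)^2+\frac s3(1+q+q^2)+\frac{s^2}{48}(1+q)^2 .
$$

\begin{elem}\label{geom}
Assume that $f(y')-u(x')\le\frac12d^2(x',y')$ for all $x',y'$, with equality at a pair $(x,y)$ where $u$ and $f$ have second order expansions. Let $s=d^2(x,y)$. Let $E_1$ be the unit vector in the direction of $\n u(x)$, or any unit vector if $s=0$. Then for all real numbers $p$ and $q$
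\begin{equation}\label{eqgeom}
Lf(y)\le q^2Lu(x)+(p^2-q^2)\,\n^2u(x)(E_1,E_1)+(p-1)^2-mR(q,s).
\end{equation}
\end{elem}

\begin{eproof}
Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x$ to $y$. For a vector field $Y$ along $\gamma$ let $\gamma_\varepsilon=\exp_\gamma(\varepsilon Y)$. Then
$$
f(\gamma_\varepsilon(1))-u(\gamma_\varepsilon(0))\le\frac12\int_0^1|\gamma_\varepsilon'|^2,
$$
with equality at $\varepsilon=0$. At first order this gives $\n u(x)=\gamma'(0)$ and $\n f(y)=\gamma'(1)$. At second order it gives
$$
\n^2f(Y(1),Y(1))-\n^2u(Y(0),Y(0))\le\int_0^1\big(|Y'|^2-\langle\mathrm{Riem}(Y,\gamma')\gamma',Y\rangle\big).
$$
Complete $E_1$ into a parallel orthonormal frame $(E_i)$, and let $w$ be a smooth function with $w(0)=q$ and $w(1)=1$. Take $Y(\tau)=(p+(1-p)\tau)E_1$, then $Y=wE_i$ for $2\le i\le n$, and sum:
$$
\Delta f(y)\le q^2\Delta u(x)+(p^2-q^2)\n^2u(E_1,E_1)+(p-1)^2+\int_0^1\big((n-1)w'^2-w^2\Ric(\gamma',\gamma')\big).
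$$
For the drift, let $v=V\circ\gamma$. Then
\begin{align*}
-\n V\cdot\n f(y)+q^2\n V\cdot\n u(x)&=-\int_0^1(2ww'v'+w^2v'')\\
&\le\int_0^1\Big((N-n)w'^2+w^2\Big(\frac{v'^2}{N-n}-v''\Big)\Big),
\end{align*}
and there is no such term if $N=n$. By $CD(m,m+1)$, the sum of the two integrals is at most $m\int_0^1(w'^2-sw^2)$. Finally choose $w(\tau)=q+(1-q)\tau+\kappa\tau(1-\tau)$ with $\kappa=s(1+q)/4$. Then
$$
\int_0^1(sw^2-w'^2)=-(q-1)^2-\frac{\kappa^2}3+s\Big(\frac{1+q+q^2}3+\frac{\kappa(1+q)}6+\frac{\kappa^2}{30}\Big)\ge R(q,s),
$$
which proves \eqref{eqgeom}.
\end{eproof}

A constant choice $p=q$ amounts to running the two solutions at different speeds, which is the mechanism behind the space-time estimates of \cite{Ku,EKS}. Here we let $p$ and $q$ vary. If $q^2=Q(u,|\n u|^2)$, the second order terms in \eqref{eqgeom} are those of $\dv(Q\n u)$ precisely when $p^2=Q+2s\,\partial_sQ$.

We make the following choice. For $z>-2$ and $s\ge0$, let
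\begin{equation}\label{weights}
\begin{gathered}
c=\frac{N+1}{2(N+2)},\qquad r=c+\frac z{10},\qquad p=1+z+3rs,\\
Q=(1+z)^2+2(1+z)rs+\frac95r^2s^2,\qquad q=\sqrt Q .
\end{gathered}
\end{equation}
Observe that $Q=(1+z+rs)^2+\frac45r^2s^2\ge0$ and that $Q+2s\,\partial_sQ=p^2$.

\begin{elem}\label{alg}
For all $N=m+1\ge2$, $z>-2$ and $s\ge0$,
\begin{equation}\label{eqalg}
\Big(1+\frac z2\Big)s\,\partial_zQ-(p-1)^2+mR(q,s)\ \ge\ Ns+\Big(1+\frac z2\Big)^2s-Nz^2 .
\end{equation}
\end{elem}

The proof is given in Section~\ref{s4}. The value of $c$ is forced: it cancels the term in $zs$, which has no sign.

\medskip

We can now give the {\bf proof of Theorem~\ref{main}}.

\medskip

{\bf 1.} Let $\Phi(t)=\frac12W_2^2(\mu_t,\nu)$. This map is continuous on $[0,\infty)$. It is locally Lipschitz on $(0,\infty)$, since Kantorovich potentials have bounded oscillation and $\rho_t$ is smooth in $t$. Fix $t>0$ at which $\Phi$ is differentiable, and let $u,f,T$ be as in \eqref{dual} for $\mu=\mu_t$. By duality $\Phi(t')\ge\int f\,d\mu_{t'}-\int u\,d\nu$ for all $t'$, with equality at $t'=t$. Hence
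\begin{equation}\label{deriv}
\Phi'(t)=-\int\n f\cdot\n\rho_t\,d\nu\le\int Lf\,d\mu_t=\int Lf(T(x))\,d\nu(x).
\end{equation}
The inequality is Lemma~\ref{ibp} for the function $-f$ and $a=\rho_t(x)$.

\medskip

{\bf 2.} Add a constant to $u$ and $f$ so that $\int e^{u/2}d\nu=1$. Set
$$
z=2(e^{u/2}-1)>-2,\qquad s=|\n u|^2,\qquad X=Q(z,s)\n u .
$$
Then $\int z\,d\nu=0$ and $\n z=(1+z/2)\n u$. With the notation \eqref{weights}, almost everywhere
$$
\dv X=q^2Lu+(p^2-q^2)\n^2u(E_1,E_1)+\Big(1+\frac z2\Big)s\,\partial_zQ .
$$
Since $\mu_t\ll\nu$, Lemma~\ref{geom} applies to the pair $(x,T(x))$ for almost every $x$. Together with Lemma~\ref{alg}, it gives the pointwise bound
$$
Lf\circ T\le\dv X-N|\n u|^2-\big(|\n z|^2-Nz^2\big).
$$
We integrate it, using Lemma~\ref{ibp} for $X$ and then \eqref{poinc}:
\begin{equation}\label{key}
\Phi'(t)\le-NW_2^2(\mu_t,\nu)-\Big(1-\frac N{\lambda_1}\Big)\int e^u|\n u|^2d\nu .
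\end{equation}
The first assertion follows by integration in time.

\medskip

{\bf 3.} By \eqref{dual} and the diameter bound, the oscillation of $u$ is at most $\pi^2/2$. Moreover $\max u\ge0$ by our normalization, so $e^u\ge e^{-\pi^2/2}\ge1/140$. Thus \eqref{key} gives $\lambda_W\ge N+(1-N/\lambda_1)/140$. After rescaling, this is the lower bound in \eqref{two}.

For the upper bound let $Lh=-\lambda_1h$ and $\mu_0=(1+\varepsilon h)\nu$, with $\varepsilon>0$ small. Then
$$
\|\n h\|_\infty W_2(\mu_t,\nu)\ge\int h\,d(\mu_t-\nu)=\varepsilon e^{-\lambda_1t}\int h^2d\nu ,
$$
and letting $t\to\infty$ gives $\lambda_W\le\lambda_1$. The last assertion is now Obata's theorem \cite{Ob}, by which $\lambda_1=Kn/(n-1)$ characterizes the round sphere among closed $n$-manifolds with $\Ric\ge K>0$.~$\rhd$

\begin{erem}\label{PW}\rm
The Payne-Weinberger bound $\lambda_1\ge\pi^2/D^2$, for log-concave measures on convex sets of diameter $D$, does not hold for $\lambda_W$. Take $V(y)=ay+\log Z$ on $[0,\pi]$, with reflection at the endpoints. Let $S(y)=y-\frac12\sin y$, and let $\mu_0$ be the image of $\nu$ by $S^{-1}$. The potential $f$ in \eqref{dual} has derivative $f'=\frac12\sin y$, so it satisfies the Neumann condition. By duality, as $t\to0$,
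$$
\frac12W_2^2(\mu_t,\nu)\ge\frac12W_2^2(\mu_0,\nu)+t\int Lf\,d\mu_0+o(t).
$$
An integration by parts and an expansion at $a=0$ give
$$
\int Lf\,d\mu_0+W_2^2(\mu_0,\nu)=\frac1Z\int_0^\pi\big(f'^2S'-f''^2\big)e^{-aS}dy=\frac1Z\Big(\frac a{36}+O(a^2)\Big).
$$
Hence $\lambda_W<1=\pi^2/D^2$ for small $a>0$.
\end{erem}

\section{The $WJ$ inequality}\label{s3}

\subsection{Definition of the inequality}

We now work on $\R^n$, with $V$ smooth and $\nu$ of finite second moment. Let $\mu$ be a probability measure with finite second moment and a positive $\mathcal C^1$ density. Let $\n\varphi$ be the Brenier map from $\nu$ to $\mu$. As recalled in \cite[Sec.~3.1]{BGG}, $\varphi$ is $\mathcal C^2$ with a positive Hessian matrix. Following that work, let
$$
J(\mu|\nu)=\int\Big[\Delta\varphi+\mathrm{tr}\,(\n^2\varphi)^{-1}-2n+(\n V(\n\varphi)-\n V)\cdot(\n\varphi-x)\Big]d\nu .
$$
The measure $\nu$ satisfies $WJ(C)$, for $C>0$, if $J(\mu|\nu)\ge C\,W_2^2(\mu,\nu)$ for all such $\mu$. It is shown in \cite[Sec.~3.1]{BGG} that this implies \eqref{decay} with $\lambda=C$, for all smooth $\mu_0$ with finite second moment and $\int\mu_0^2e^Vdx<\infty$.

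The measure $\nu$ satisfies a logarithmic Sobolev inequality if, for some $C>0$ and all $\mu$,
$$
H(\mu|\nu):=\int\log\frac\mu\nu\,d\mu\le\frac1{2C}\int\Big|\n\log\frac\mu\nu\Big|^2d\mu=:\frac1{2C}I(\mu|\nu).
$$
By \cite[Cor.~3.11]{BGG}, a $WJ$ inequality implies a logarithmic Sobolev inequality when $\n^2V$ is bounded from below.

\subsection{A sufficient condition}

The next criterion uses the diffusion term to do without any lower bound on $\n^2V$.

\begin{eprop}\label{crit}
Assume that $\n V\in L^2(\nu)$ and that, for some $C\ge0$ and all $x,y\in\R^n$,
$$
D(x,y):=(n+1)\Big(e^{\frac{V(x)-V(y)}{n+1}}-1\Big)+\n V(y)\cdot(y-x)\ge C|x-y|^2 .
$$
Then $J(\mu|\nu)$ is well defined in $[0,+\infty]$, and $J(\mu|\nu)\ge C\,W_2^2(\mu,\nu)$.
\end{eprop}

For $C=0$ the condition says that $e^{V/(n+1)}$ is convex. Such measures, and related transport costs, appear in the study of weighted Poincar\'e and transport inequalities in \cite{BL,Th}.

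\medskip

\begin{eproof}
Write $y=\n\varphi(x)$ and $v=y-x$. The integrand of $J$ is $j_1+j_2$, where
$$
j_1=\Delta\varphi-n-\n V(x)\cdot v=\dv v,\qquad j_2=\mathrm{tr}\,(\n^2\varphi)^{-1}-n+\n V(y)\cdot v .
$$
First, $j_1\ge-n-|\n V||v|$, and this lower bound is in $L^1(\nu)$. For standard cut-off functions $\chi_k\uparrow1$ we have $\int\chi_kj_1d\nu=-\int\n\chi_k\cdot v\,d\nu\to0$. By monotone convergence $j_1$ is integrable, with integral $0$.

Next let $\mathcal J=e^{V(x)-V(y)}\det\n^2\varphi(x)$. A change of variables gives $\int\mathcal J\,d\nu\le1$. The arithmetic-geometric mean inequality, for $\mathcal J$ and the $n$ eigenvalues of $(\n^2\varphi)^{-1}$, gives
$$
\mathrm{tr}\,(\n^2\varphi)^{-1}+\mathcal J\ge(n+1)\,e^{\frac{V(x)-V(y)}{n+1}} .
$$
Hence $j_2\ge1-\mathcal J+D(x,y)\ge1-\mathcal J+C|v|^2$, and we conclude by integration.
\end{eproof}

\subsection{Comparison with the logarithmic Sobolev inequality}

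\begin{ethm}\label{indep}
Let $n\ge1$.

1) There is a smooth potential $V$ on $\R^n$ such that $\nu$ satisfies $WJ(1/2)$, but no logarithmic Sobolev inequality.

2) There is a smooth potential $V$ on $\R^n$ such that $\nu$ satisfies a logarithmic Sobolev inequality, while
$$
\sup_{\mu_0}\ \frac1{W_2(\mu_0,\nu)}\int_0^\infty W_2(\mu_t,\nu)\,dt=+\infty .
$$
Here $\mu_0\neq\nu$ runs over smooth positive densities with $\mu_0/\nu$ bounded. In particular $\nu$ satisfies no $WJ$ inequality, and no estimate $W_2(\mu_t,\nu)\le Ce^{-\lambda t}W_2(\mu_0,\nu)$ with $\lambda>0$.
\end{ethm}

\begin{eproof}
Below, $C$ and $c_0$ are positive constants which do not depend on $k$ or $x$, and may change from line to line.

\medskip

1) Let $S_k=\exp(2^k)$. Choose a smooth convex function $G$ on $[0,\infty)$ with $G=1$ on $[0,1]$ and $G'=S_k$ on $[k+\frac12,k+1]$ for all $k\ge1$. Let $g(x)=G(|x|)$, which is smooth and convex, and
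$$
V(x)=\frac{|x|^2}2+(n+1)\log g(x)+\log Z ,
$$
where $Z$ is the normalizing constant. For $k\ge2$ we have $G(k)\ge S_{k-1}/2$ and $S_k=S_{k-1}^2$, so
$$
\int_k^{k+1}G'^2G^{-n-3}\le S_k\int_k^{k+1}G'G^{-n-3}\le S_k\,G(k)^{-n-2}\le C\,S_{k-1}^{-n}.
$$
Thus $\n V\in L^2(\nu)$.

The numbers $\alpha=\frac{|x|^2-|y|^2}{2(n+1)}$ and $\beta=\log\frac{g(x)}{g(y)}$ never have opposite signs, since $G$ is non-decreasing. Hence
$$
e^{\alpha+\beta}-1\ge(e^\alpha-1)+(e^\beta-1)\ge\alpha+e^\beta-1,
$$
and therefore
$$
D(x,y)\ge\frac{|x-y|^2}2+(n+1)\,\frac{g(x)-g(y)-\n g(y)\cdot(x-y)}{g(y)}\ge\frac{|x-y|^2}2 .
$$
By Proposition~\ref{crit}, $\nu$ satisfies $WJ(1/2)$.

On the shell $k+\frac34\le|x|\le k+1$ we have $g\ge S_k/4$ and $|\n g|=S_k$. So $V\ge2^k-C$ and $|\n V|\le Ck$ there. Fix a smooth function $\chi$ supported in the ball of radius $1/8$, with $\int\chi^2=1$. Let $\mu=\chi^2(\cdot-x_k)$, where $|x_k|=k+\frac78$. Then $H(\mu|\nu)\ge2^k-C$ and $I(\mu|\nu)\le Ck^2$. Hence no logarithmic Sobolev inequality holds.

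\medskip

2) Taking products with a Gaussian measure, we may assume that $n=1$. For $k\ge1$ let $\ell_k=e^{-k^2}/4$ and $I_k=[k+\ell_k,k+2\ell_k]$. Since $\ell_k<1/k$, there is a smooth even function $U\ge0$, supported in the intervals $\pm I_k$, with $\int_{I_k}e^U=1/k$. Let $V=x^2/2+U+\log Z$.

By the Bobkov-G\"otze criterion \cite{BG}, the even measure $\nu$ satisfies a logarithmic Sobolev inequality if and only if
$$
\sup_{x>0}\ \nu([x,\infty))\,\log\frac1{\nu([x,\infty))}\int_0^xe^V<\infty .
$$
This holds because, for $x\ge1$,
$$
\nu([x,\infty))\le\frac Cxe^{-x^2/2},\qquad\int_0^xe^V\le C\int_0^xe^{y^2/2}dy+C\sum_{k\le x}\frac{e^{k^2/2}}k\le\frac Cxe^{x^2/2}.
$$

Let $\beta_k\le2/\ell_k$ be a smooth probability density supported in $[k,k+\ell_k]$. Let $\varepsilon_k=c_0\ell_ke^{-k^2/2}$, with $c_0$ so small that $\varepsilon_k\beta_k\le e^{-V}/2$. We move the mass $\varepsilon_k$ across $I_k$ by setting
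$$
\mu_0=e^{-V}-\varepsilon_k\beta_k+\varepsilon_k\beta_k(\cdot-2\ell_k),\qquad\text{so that}\quad W_2(\mu_0,\nu)\le2\ell_k\sqrt{\varepsilon_k}.
$$
The function $F(x)=\int_{-\infty}^x(e^{-V}-\mu_0)$ is non-negative, compactly supported, and equal to $\varepsilon_k$ on $I_k$. Let $w$ be the primitive of $e^VF$ with $\int w\,d\nu=0$. Then $w$ is in the domain of $L$, and $-Lw=\rho_0-1$, where $\rho_t=\mu_t/\nu$. Since $L$ has a spectral gap, $w=\int_0^\infty(\rho_t-1)\,dt$ in $L^2(\nu)$.

The function $h(x)=\int_x^\infty y\,d\nu(y)$ is non-negative, and $he^V\ge c_0e^U$ on $I_k$. As $\nu$ is centered,
$$
\int_0^\infty W_2(\mu_t,\nu)\,dt\ge\int_0^\infty\!\!\int x\,d\mu_t\,dt=\int xw\,d\nu=\int Fhe^Vdx\ge\frac{c_0\,\varepsilon_k}k .
$$
The ratio in the statement is therefore at least $c_0\sqrt{\varepsilon_k}/(k\ell_k)\ge c_0e^{k^2/4}/k$, which is unbounded.
\end{eproof}

\section{Proof of Lemma~\ref{alg}}\label{s4}

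For $s=0$ the inequality reduces to $(|1+z|-1)^2\le z^2$, so we let $s>0$. All decimal numbers below are exact. Write
$$
\bar q=1+z+rs,\qquad\Gamma=R(q,s)-R(\bar q,s).
$$
Recall that $1-2c=\frac1{N+2}$ and $2-6c=-\frac m{N+2}$. On expanding, the terms in $zs$ cancel, and the difference of the two sides of \eqref{eqalg} is $s(\cA+m\cB)$, where
\begin{align*}
\cA&=\frac3{20}z^2+a\,s+\frac9{50}(2+z)r\,s^2,\qquad a=2c-9c^2+\frac15+\Big(\frac12-\frac{4c}5\Big)z+\frac{11}{100}z^2,\\
\cB&=\frac2{15}z^2+\Big[r\Big(1-r+\frac{2z}3\Big)+\frac{(2+z)^2}{48}\Big]s+\Big[\frac{r^2}3+\frac{r(2+z)}{24}\Big]s^2+\frac{r^2}{48}s^3+\frac\Gamma s .
\end{align*}
Let $\delta=c-\frac38\in[0,\frac18)$. Then
\begin{equation}\label{aa}
a=-\frac{101}{320}+\frac z5+\frac{11}{100}z^2-\delta\Big(\frac{19}4+9\delta+\frac{4z}5\Big).
\end{equation}
Since $\delta=(m-1)(1-8\delta)/32$, we have
$$
\sigma:=\delta\Big(\frac{19}4+11\delta\Big)\le\frac{19}{128}(m-1)\le\frac3{20}(m-1).
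$$
As $\cA+m\cB=(\cA+\cB)+(m-1)\cB$, it is enough to prove that
$$
\text{(i)}\quad\cB\ge\frac3{20}s,\qquad\qquad\text{(ii)}\quad\cA+\cB\ge-\sigma s .
$$

To estimate $\Gamma$, observe that $R(q,s)=2Aq-B(1+q^2)$, with
$$
A=1+\frac s6+\frac{s^2}{48},\qquad B=1-\frac s3-\frac{s^2}{48}.
$$
Since $q^2-\bar q^2=\frac45r^2s^2$, letting $\omega=(q+\bar q)/2>0$ we get
\begin{equation}\label{Gam}
\Gamma=2A(q-\bar q)-\frac45r^2s^2B=\frac45r^2s^2\Big(\frac A\omega-B\Big).
\end{equation}
Moreover, if $z\ge-1$, then $q\le1+z+\frac3{\sqrt5}rs$, so that
\begin{equation}\label{om}
\omega\le1+z+\frac65rs .
\end{equation}

\medskip

{\bf 1.} \emph{The case $z\ge0$.} Here $r\le(1+z)/2$, so \eqref{om} gives $\frac1\omega\ge\frac1{1+z}-\frac35s$. Hence $\frac A\omega-B\ge-\frac z{1+z}-\frac4{15}s$, and by \eqref{Gam}
$$
\frac\Gamma s\ge-\frac25rzs-\frac13r^2s^2 .
$$
Using $r\ge c$ and $1-r+\frac{4z}{15}\ge1-c$, we obtain
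$$
\cB\ge\Big[r\Big(1-r+\frac{4z}{15}\Big)+\frac1{12}\Big]s\ge\Big[c(1-c)+\frac1{12}\Big]s\ge\frac{61}{192}s .
$$
On the other hand $\cA\ge(2c-9c^2+\frac15)s\ge-(\frac{101}{320}+\sigma)s$. Since $\frac{61}{192}-\frac{101}{320}=\frac1{480}$, both (i) and (ii) hold.

\medskip

{\bf 2.} \emph{The case $z=-x$ with $0\le x\le1$.} Let $r_0=\frac38-\frac x{10}\in[0.275,\,0.375]$, so that $r_0\le r\le\frac12$. We have $\frac A\omega\ge2\sqrt A-\omega\ge2+\frac s6-\omega$. With \eqref{om} this gives $\frac A\omega-B\ge x+(\frac12-\frac65r)s$. Hence
$$
\cB\ge\frac2{15}x^2+\Big[r\Big(1-r-\frac{2x}3\Big)+\frac{(2-x)^2}{48}+\frac45r^2x\Big]s+\Big[r^2\Big(\frac{11}{15}-\frac{24}{25}r\Big)+\frac{r(2-x)}{24}\Big]s^2 .
$$
The derivative in $r$ of the first bracket is $(1-x)(1-2r)+x(\frac13-\frac25r)$, and that of the second is at least $r(\frac{22}{15}-\frac{72}{25}r)$. Both are non-negative for $r\in[0,\frac12]$, so we may replace $r$ by $r_0$. By concavity $r_0(\frac{11}{15}-\frac{24}{25}r_0)\ge\frac18$ on $[0.275,\,0.375]$, since this holds at both endpoints. Thus
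$$
\cB\ge\frac2{15}x^2+\Big[\frac{61}{192}-\frac{59}{240}x+\frac7{400}x^2\Big]s+\frac{r_0(5-x)}{24}s^2 .
$$
In particular $\cB-\frac3{20}s\ge\frac2{15}x^2-\frac1{10}xs+0.045\,s^2\ge0$, which is (i).

Adding $\cA$ and using \eqref{aa}, we find $\cA+\cB+\sigma s\ge P_0-P_1s+P_2s^2$ with
$$
P_0=\frac{17}{60}x^2,\qquad P_1=x(0.45-0.125x),\qquad P_2=(0.375-0.1x)(0.568-0.222x).
$$
Now $P_2>0$ and
$$
4P_0P_2-P_1^2\ge x^2\,(0.0389-0.047x+0.009x^2).
$$
The last factor is decreasing on $[0,1]$ and positive at $x=1$. This proves (ii).

\medskip

{\bf 3.} \emph{The case $z=-1-y$ with $0\le y<1$.} Now $r_0:=0.275-0.1y\le r=r_0+\delta\le0.4-0.1y$. By the Cauchy-Schwarz inequality
$$
q\ge\frac{\bar q}2+\frac{\sqrt3}2\sqrt{\frac45}\,rs\ge\frac{\bar q}2+\frac34rs,\qquad\text{so that}\quad q-\bar q\ge\frac y2+\frac{rs}4 .
$$
Hence, by the first expression in \eqref{Gam},
$$
\frac\Gamma s\ge\frac ys+\frac y6+\frac r2+\Big(\frac y{48}+\frac r{12}-\frac45r^2\Big)s+\frac4{15}r^2s^2+\frac{r^2}{60}s^3 .
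$$
The total coefficient of $s^3$ in the resulting bound on $\cB$ is $\frac3{80}r^2$. It is at least $\frac1{900}$, since $r\ge0.175$. Moreover $\frac ys+\frac{s^3}{900}\ge\frac{ys}{15}$. Thus $\cB\ge\cB_0+\cB_1s+\cB_2s^2$, where
\begin{gather*}
\cB_0=\frac2{15}(1+y)^2+\frac y6+\frac r2,\qquad\cB_2=\frac35r^2+\frac{r(1-y)}{24},\\
\cB_1=r\Big(\frac5{12}-\frac{2y}3-\frac95r\Big)+\frac{1-y+y^2}{48}+\frac y{15}.
\end{gather*}

For (i), the bound $1-y+y^2\ge\frac34$ gives $\frac3{20}-\frac{1-y+y^2}{48}-\frac y{15}\le0.49\,r$. Together with $r\le0.4-0.1y$, this yields $\cB_1-\frac3{20}\ge-r(0.8+0.5y)$. Also $\cB_0\ge0.27+0.38y+0.13y^2$, so that $\frac{12}5\cB_0\ge(0.8+0.5y)^2$. Therefore
$$
\cB-\frac3{20}s\ge\cB_0-(0.8+0.5y)\,rs+\frac35(rs)^2\ge0 .
$$

For (ii), we compute from \eqref{aa} that
$$
a+\cB_1=-\frac{1219}{3000}-\frac{361}{6000}y+\frac{359}{2000}y^2-\delta\Big(\frac{1357}{300}-\frac{37}{75}y+\frac{54}5\delta\Big).
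$$
The last term is at least $-\sigma$. Replacing $r$ by $r_0$ in the coefficients of $s^0$ and $s^2$, we get $\cA+\cB+\sigma s\ge P_0-P_1s+P_2s^2$ with
\begin{gather*}
P_0=0.42+0.68y+0.28y^2,\qquad P_1=0.41+0.06y-0.18y^2,\\
P_2=(0.275-0.1y)(0.386-0.282y).
\end{gather*}
Here $P_2>0$ and
$$
4P_0P_2-P_1^2=0.010232+0.044396\,y-0.005664\,y^2-0.031784\,y^3-0.000816\,y^4 .
$$
This is positive on $[0,1]$, because the three negative coefficients sum to $-0.038264$. Hence (ii) holds, and Lemma~\ref{alg} is proved.~$\rhd$

\end{document}
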